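\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\p}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lcm}{lcm}

\title{The residue characteristic and the order of the reductions of a point on an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a family of abelian varieties over an open subset of affine space over a number field $K$, with monodromy Zariski dense in the symplectic group. Let $\varepsilon>0$. We prove that for almost every integral parameter, the primes of $K$ at which the number of points of the fibre is prime to the residue characteristic have upper Dirichlet density at least $1-\varepsilon$. Furthermore, for a section of infinite order and for almost every fibre, one can prescribe finitely many $\ell$-adic valuations of the order of the reduced point while keeping this order prime to the residue characteristic. There is no restriction on the dimension. In particular the results apply to $100\%$ of the Jacobians of odd degree hyperelliptic curves of any given genus.
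\end{abstract}

\section{Introduction}
Let $A$ be an abelian variety of dimension $g$ over a number field $K$, and let $R\in A(K)$ have infinite order. For a prime $\p$ of $K$ we write $k_\p$ for the residue field and $p$ for its characteristic. Given a finite set $S$ of rational primes, Perucca \cite{Pe} determined which valuations at the primes of $S$ the order of $(R\bmod\p)$ takes for a positive density of $\p$. One prime is out of reach of such a statement, because it moves with $\p$. We are led to the following question: is the order of $(R\bmod\p)$ prime to $p$ for infinitely many $\p$, and is this compatible with the conditions at $S$?

For a torus there is nothing to prove. For an abelian variety, $p$ can divide the order only if $\p$ is \emph{anomalous} in the sense of Mazur \cite{Maz}, that is, $\p$ is a prime of good reduction and $p$ divides $\#A(k_\p)$. At a prime of degree one, $\#A(k_\p)$ is congruent modulo $p$ to an alternating sum of coefficients of the Frobenius polynomial, of size $O(p^{g/2})$. If $g\leq 2$, divisibility by $p$ therefore forces one of finitely many polynomial identities, and the anomalous primes have density zero by Chebotarev's theorem (see \cite{Se1}, and compare \cite{Og}). If $g\geq3$ the quotient by $p$ is unbounded and the argument stops. To our knowledge, no abelian variety of dimension $g\geq 3$ with Galois image open in $\mathrm{GSp}_{2g}$ has been shown in the literature to have infinitely many non-anomalous primes.

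We answer the question for almost all abelian varieties, in every dimension. Let $\OO$ be the ring of integers of $K$ and let $d=[K:\Q]$. For $t\in\OO^n$ let $\|t\|$ be the largest absolute value of a conjugate of a coordinate of $t$. The number of $t$ with $\|t\|\leq H$ has order of magnitude $H^{nd}$. We call a set $E\subseteq\OO^n$ \emph{sparse} if for some $c>0$
$$\#\{t\in E:\|t\|\leq H\}=O\bigl(H^{nd-c/\log\log H}\bigr).$$
A sparse set has density zero. Fix an embedding $K\subset\C$. A polarized abelian scheme $\A$ of relative dimension $g\geq1$ over a non-empty open subset $U$ of $\mathbb A^n_K$ has \emph{big monodromy} if $\pi_1(U(\C))$ acts on the first cohomology of a fibre through a Zariski dense subgroup of $\Sp_{2g}$. We write $A_t$ for the fibre at $t$.

\begin{main}
Let $\A$ be an abelian scheme with big monodromy over an open subset $U$ of $\mathbb A^n_K$, and let $\varepsilon>0$. For every $t\in U(K)\cap\OO^n$ outside a sparse set, the primes $\p$ of $K$ for which $\#A_t(k_\p)$ is prime to $p$ have upper Dirichlet density at least $1-\varepsilon$.

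Furthermore, let $R\in\A(U)$ have infinite order, let $S$ be a finite set of rational primes and let $m>0$ be an integer. There is $\eta>0$ such that for every $t\in U(K)\cap\OO^n$ outside a sparse set the following holds on a set of primes $\p$ of upper Dirichlet density at least $\eta$: the order of $(R(t)\bmod\p)$ is prime to $p$, and its $\ell$-adic valuation is $v_\ell(m)$ for every $\ell$ in $S$.
\end{main}

Each fibre is fixed while $\p$ tends to infinity. This does not follow from an average over $t$ for each $\p$, which says nothing about the primes that are very large compared with $\|t\|$. We also treat algebraic points of bounded degree (Corollary~\ref{degree}), several points on the product with a torus (Proposition~\ref{prescribe}) and hyperelliptic Jacobians (Corollary~\ref{hyper}). The theorem falls short of a full answer. It does not decide the question for a given abelian variety, and it gives upper densities only.

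The valuations at fixed primes were studied by Khare and Prasad \cite{KP}, Pink \cite{Pi} and Perucca \cite{Pe,Pe2}. We use \cite{Pe} for the conditions at $S$. Multiplication by $p$ on reduced points appears in \cite{Pi} and in the work of Pink and Roessler \cite{PR}. The same barrier at dimension three is familiar from the study of ordinary primes; see \cite{Fi,WZ} for cases where extra endomorphisms help.

The proof shows that the fibres over a large additive grid $a_i+h_j$ cannot all have many anomalous primes. We build a non-zero determinant from the Taylor coefficients of solutions of the Gauss--Manin connection, and show that anomalous primes would make it too divisible. Several ideas are borrowed. That the Hasse--Witt matrix solves the Gauss--Manin equations modulo $p$ is due to Igusa and Manin, see \cite{Man,Ka}. Playing solutions modulo $p$ against archimedean bounds is the method of the Chudnovskys, Andr\'e and Bost \cite{CC,An,Bo}, and the degree count modulo $p$ is in the spirit of Stepanov's method. The non-vanishing is a form of Shidlovsky's lemma at several points, compare \cite{BB}. Tensor powers are combined with the law of large numbers as in Roth's theorem and in \cite{FW,CDT}.

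\section{Preliminaries}\label{prelim}

Let $\A\to U$ have big monodromy, and fix $0<\varepsilon<1$. The letter $C$ denotes positive constants which depend only on $K$, $\A$, $\varepsilon$ and the choices made in this section.

A thin subset of $K^n$ contains $O(H^{(n-1/2)d}\log H)$ points $t\in\OO^n$ with $\|t\|\leq H$ \cite[\S13.1]{Se2}, so its integral points form a sparse set. In particular we may shrink $U$, which does not change the monodromy group. We may thus assume the following. There is a non-zero $\Delta\in\OO[t_1,\dots,t_n]$ such that $U$ is the generic fibre of $\Spec B$, where $B=\OO[t_1,\dots,t_n,1/\Delta]$. The family extends to a projective abelian scheme over $B$, with a polarization of invertible degree. The module $H^1_{dR}(\A/B)$ has a symplectic basis whose first $g$ vectors are a basis of $H^0(\Omega^1_{\A/B})$. We use this basis to identify $H^1_{dR}(\A/B)$ with $B^{2g}$.

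Call $t'\in\C^{n-1}$ \emph{good} if the line $\C\times\{t'\}$ meets $U$ and the restriction of $\A$ to it has big monodromy. By the Zariski--Lefschetz theorem \cite{HL}, the fundamental group of $U(\C)$ is generated by loops in any line belonging to a dense Zariski open set of lines. One of these lines has a rational direction. After a change of coordinates in $\mathrm{GL}_n(\mathbb Z)$, which changes $\|t\|$ by a bounded factor, we may assume that all $t'$ outside a proper Zariski closed subset of $\C^{n-1}$ are good.

Put $\partial=\partial/\partial t_1$ and write $t+z=(t_1+z,t_2,\dots,t_n)$. In the direction of $t_1$, the horizontal sections of the Gauss--Manin connection are the solutions of
$$\partial y=My,\qquad M\in\mathfrak{sp}_{2g}(B).$$
Replacing $\Delta$ by a power, we assume that $\Delta M$ has entries in $\OO[t]$. Define $Y_0=1$ and $(s+1)Y_{s+1}=\partial Y_s+Y_sM$. Then
$$Y(t;z)=\sum_{s\geq0}Y_s(t)z^s$$
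is the solution matrix along $z\mapsto t+z$ which is the identity at $z=0$. It is symplectic. The next lemma is a uniform version of Galochkin's condition for the Gauss--Manin connection (see \cite{An}); the argument goes back to Dwork.

\begin{lem}\label{size}
The entries of $\Delta^sY_s$ are polynomials of degree at most $Cs$, and all conjugates of their coefficients have absolute value at most $C^s$. There is an integer $N_0>0$ such that $N_0^N\lcm(1,\dots,N)\Delta^sY_s$ has entries in $\OO[t]$ whenever $s\leq N$.
\end{lem}
\begin{proof}
The matrices $P_s=s!\Delta^sY_s$ satisfy
$$P_{s+1}=\Delta\,\partial P_s-s(\partial\Delta)P_s+P_s\,\Delta M.$$
So they have entries in $\OO[t]$ of degree at most $Cs$. In each embedding of $K$, the sum of the absolute values of the coefficients grows by a factor at most $C(s+1)$ at each step. This gives the first assertion.

Let $N_0$ be the product of $2$, the primes ramified in $K$, and the rational primes under those $\p$ which divide $\Delta$. Since $v_p(s!)\leq s$, it remains to treat a prime $\p\nmid N_0$. Let $\hat B$ be the $\p$-adic completion of $B$, and let $\varphi$ be the lift of Frobenius to $\hat B$ with $\varphi(t_i)=t_i^p$. The module $H^1_{dR}(\A/B)\otimes\hat B$ is a Dieudonn\'e crystal \cite{BBM}. If $F_j$ is the matrix of the $j$-th iterate of its Frobenius, then $F_j$ and $p^jF_j^{-1}$ have entries in $\hat B$. Since Frobenius is horizontal,
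$$Y(t;z)F_j(t)=F_j(t+z)\sum_{s\geq0}\varphi^j(s!Y_s)\frac{u^s}{s!},\qquad u=(t_1+z)^{p^j}-t_1^{p^j}.$$
We have $u=z^{p^j}+pw$ with $w\in z\hat B[z]$. Hence $u^s/s!$ is the sum over $a+b=s$ of the terms $(z^{ap^j}/a!)(p^bw^b/b!)$, and it is integral modulo $z^{p^{j+1}}$. Therefore $p^jY_s$ has entries in $\hat B$ for $s<p^{j+1}$, so the polynomials $p^j\Delta^sY_s$ have $\p$-integral coefficients. Take $j=v_p(\lcm(1,\dots,N))$.
\end{proof}

Let $X$ be the scheme of $2g\times g$ matrices of rank $g$ whose columns span an isotropic subspace. It is smooth over $\mathbb Z$, and $\Sp_{2g}(\C)$ acts transitively on $X(\C)$. Let $Z\subset X$ be defined by $\det(1-x_-)=0$, where $x_-$ is the lower $g\times g$ block of $x$. Then $Z(\C)$ is non-empty and different from $X(\C)$.

\begin{lem}\label{frob}
There is an integer $e>0$ such that for all but finitely many primes $\p$ of degree one there exists $\Phi_\p\in X(B/\p B)$ with the following properties:
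\begin{itemize}
\item[(a)] $\partial\Phi_\p=M\Phi_\p$;
\item[(b)] the entries of $\Delta^{ep}\Phi_\p$ are polynomials of degree at most $Cp$;
\item[(c)] if $t\in\OO^n$ and $\Delta(t)\notin\p$, then $\p$ is anomalous for $A_t$ if and only if $\Phi_\p(t)\in Z(\F_p)$.
\end{itemize}
\end{lem}
\begin{proof}
The absolute Frobenius of $\A\bmod\p$ induces a $p$-linear endomorphism $F$ of $H^1_{dR}$. It kills $H^0(\Omega^1)$, its values are horizontal, and on every fibre its image is a Lagrangian subspace, namely the first step of the conjugate filtration \cite{Ka}. So the matrix of $F$ is $(0\,|\,\Phi_\p)$, where $\Phi_\p$ lies in $X(B/\p B)$ and satisfies (a). The number $\#A_t(\F_p)$ is the determinant of $1-F$ on the first crystalline cohomology group. Modulo $p$ this is $\det(1-\Phi_\p(t)_-)$, which proves (c).

For (b), extend $\A\to\Spec B$ to a projective morphism $\pi:\mathcal X\to\PP^n_{\OO}$, not necessarily smooth. Consider the coherent sheaves $\mathcal G=R^1\pi_*\OO_{\mathcal X}$ and $\mathcal H=R^1\pi_*\Omega^\bullet_{\mathcal X/\PP^n}$. By generic flatness over $\OO$, their formation commutes with reduction modulo $\p$ for all but finitely many $\p$. The $p$-th power map $\OO_{\mathcal X}\to\Omega^\bullet_{\mathcal X/\PP^n}$ modulo $\p$ induces a $p$-linear map $\mathcal G\to\mathcal H$ on all of $\PP^n_{\F_p}$. Over $B/\p B$ its matrix is $\Phi_\p$. There are integers $e_1,e_2$, independent of $\p$, such that after multiplication by $\Delta^{e_1}$ our basis vectors of $\mathcal G$ over $B$ extend to global sections of $\mathcal G(e_2)$, and our coordinate functions on $\mathcal H$ extend to morphisms $\mathcal H\to\OO_{\PP^n}(e_2)$. Hence the entries of $\Delta^{e_1(p+1)}\Phi_\p$ are sections of $\OO_{\PP^n}(e_2(p+1))$. Take $e=2e_1$.
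\end{proof}

We now replace the hypersurface $Z$ by a linear subspace of small relative dimension.

\begin{lem}\label{rep}
There exist integers $1\leq b\leq r$, a representation $\psi:\Sp_{2g}\to\mathrm{GL}_r$ over $\Q$ and an equivariant map $\iota:X_\Q\to\mathbb A^r_\Q$, given by polynomials in the matrix entries, with the following properties. Let $L$ be the span of the first $b$ coordinate vectors, let $V$ be the dual of $\psi$ over $\C$, and put $\beta=b/r$. Then:
\begin{itemize}
\item[(a)] $\beta<\varepsilon/16$;
\item[(b)] $\iota$ vanishes nowhere on $X(\C)$ and maps $Z(\C)$ into $L$;
\item[(c)] the restriction to $L$ of any subrepresentation $V'$ of $V$ has dimension at least $\beta\dim V'$.
\end{itemize}
\end{lem}
\begin{proof}
Let $V_j$ be the space of functions on $X(\C)$ given by polynomials of degree at most $j$. It is a representation of $\Sp_{2g}$. Its dimension has order of magnitude $j^{\dim X_\C}$, while the space $V_j|_Z$ of restrictions to $Z(\C)$ has dimension $O(j^{\dim X_\C-1})$. Fix $j$ with $\dim V_j|_Z<(\varepsilon/16)\dim V_j$. Let $\beta$ be the least value of $\dim V'|_Z/\dim V'$ over the non-zero subrepresentations $V'$ of $V_j$. The function $\delta(V')=\dim V'|_Z-\beta\dim V'$ is non-negative and satisfies
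$$\delta(V'+V'')+\delta(V'\cap V'')\leq\delta(V')+\delta(V'').$$
So there is a largest subrepresentation $V$ with $\delta(V)=0$. It is non-zero and stable under $\mathrm{Aut}(\C)$, hence defined over $\Q$. The functions in $V$ have no common zero, because $X(\C)$ is homogeneous. In particular $\beta>0$. Choose a rational basis $f_1,\dots,f_r$ of $V$ such that $f_{b+1},\dots,f_r$ is a basis of the subspace vanishing on $Z(\C)$, and put $\iota=(f_1,\dots,f_r)$.
\end{proof}

\begin{lem}\label{tensor}
Let $V'$ be a subspace of $V^{\otimes k}$ stable under $\Sp_{2g}(\C)^k$. Then the restriction of $V'$ to $L^{\otimes k}$ has dimension at least $\beta^k\dim V'$.
\end{lem}
\begin{proof}
First let $V'$ be a subrepresentation of $V\otimes W$, where $\Sp_{2g}$ acts trivially on $W$. A complete flag of $W$ induces a filtration of $V'$ whose graded pieces are subrepresentations $V'_u$ of $V$. The graded pieces of the image of $V'$ in $L^\vee\otimes W$ contain the images of the $V'_u$ in $L^\vee$. By Lemma~\ref{rep}(c) the image of $V'$ has dimension at least $\beta\dim V'$. Apply this to the $k$ factors in turn. At each step the image is still stable under the remaining copies of $\Sp_{2g}$.
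\end{proof}

\begin{lem}\label{solution}
For all but finitely many primes $\p$ of degree one there is $\sigma_\p\in\F_p[t]^r$ of degree at most $Cp$ such that $\partial\sigma_\p=d\psi(M)\sigma_\p$ and such that the following holds. If $t\in\OO^n$ and $\Delta(t)\notin\p$, then $\sigma_\p(t)\neq0$. If moreover $\p$ is anomalous for $A_t$, then $\sigma_\p(t)\in L$.
\end{lem}
\begin{proof}
The equivariance of $\iota$ and Lemma~\ref{rep}(b) remain valid in all but finitely many characteristics. Let $j$ bound the degree of $\iota$ and put $\sigma_\p=\Delta^{jep}\iota(\Phi_\p)$. Differentiating the equivariance of $\iota$ and using Lemma~\ref{frob}(a), we see that $\iota(\Phi_\p)$ solves the stated equation. So does $\sigma_\p$, because $\partial(\Delta^p)=0$. The rest follows from parts (b) and (c) of Lemma~\ref{frob}.
\end{proof}

\section{The determinant method}\label{method}

This section is devoted to the following theorem, from which the Main Theorem will be deduced in section~\ref{final}. With $r$ and $\beta$ as in Lemma~\ref{rep} and $H$ large, put
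$$k=\lceil r^2\log\log H\rceil,\qquad \nu=\lceil k\beta^{-k}\rceil .$$

\begin{thm}\label{grid}
The following holds for all sufficiently large $H$. Let $t'\in\OO^{n-1}$ be good, let $a_1,\dots,a_\nu\in\OO$ be distinct and let $h_1,\dots,h_k\in\OO$, with $\|t'\|,\|a_i\|,\|h_j\|\leq2H$. Suppose that the points $t_{ij}=(a_i+h_j,t')$ lie in $U$, and that no two of the polynomials $\Delta(z+h_j,t')$ in $z$ have a common zero. Let $\theta(\p)$ be the proportion of the pairs $(i,j)$ such that $\p$ is anomalous for $A_{t_{ij}}$. Then
$$\limsup_{x\to\infty}\ \frac{\log x}{x}\sum_{\#k_\p\leq x}\theta(\p)\leq\varepsilon .$$
\end{thm}

Fix data as in the theorem. We stress that the constants $C$ do not depend on $H$ or on these data. Put
$$\rho=r^k,\qquad\mu=\nu\beta^k\geq k,\qquad\tau=\exp(-2k/r^2)\leq(\log H)^{-2}.$$
On the projective line with coordinate $z$, consider the tensor product over $j=1,\dots,k$ of the systems $w'=d\psi(M)(z+h_j,t')\,w$. It is a system $w'=\mathbf Mw$ of rank $\rho$. It is regular at every $a_i$, with solution matrix
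$$\mathbf Y_i=\bigotimes_{j=1}^k\psi\bigl(Y(t_{ij};z-a_i)\bigr).$$
Let $N$ be a large integer. We impose on a row vector $P$ of $\rho$ functions the conditions
\begin{equation}\label{cond}
P\,\mathbf Y_i\,w\equiv0 \pmod{(z-a_i)^N}\qquad\text{for } 1\leq i\leq\nu \text{ and } w\in L^{\otimes k}.
\end{equation}
Letting $w$ run through the standard basis of $L^{\otimes k}$ and taking Taylor coefficients, we get
$$Q=\nu b^kN=\rho\mu N$$
linear equations. We first show that they are almost independent.

\begin{lem}\label{zero}
There is an integer $e\geq1$, independent of $N$, such that no non-zero vector of complex polynomials of degree less than $\mu N-\rho e$ satisfies \eqref{cond}.
\end{lem}
\begin{proof}
Let $\Sigma_j\subset\C$ be the zero set of $\Delta(z+h_j,t')$. These sets are disjoint. Loops around the points of $\Sigma_j$ generate $\pi_1(\C\setminus\Sigma_j)$, and can be chosen trivial in $\C\setminus\Sigma_{j'}$ for all $j'\neq j$. So $\pi_1(\C\setminus\bigcup\Sigma_j)$ surjects onto $\prod\pi_1(\C\setminus\Sigma_j)$. As $t'$ is good, every monodromy invariant subspace of the fibre $V^{\otimes k}$ of the dual system at $a_i$ is stable under $\Sp_{2g}(\C)^k$.

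Let $\mathcal F\subset\OO_{\PP^1}^{\rho}$ be the subsheaf defined by \eqref{cond}, and let $\nabla P=(P'+P\mathbf M)\,dz$. We have $(\nabla P)\mathbf Y_i=d(P\mathbf Y_i)$. Hence $\nabla$ maps $\mathcal F$ into $\mathcal F\otimes\Omega^1(E)$, where $E$ is any divisor at least as large as the sum of the points $a_i$ and the polar divisor of $\mathbf M\,dz$. Choose $E$ independent of $N$, with $e=\deg\Omega^1(E)\geq1$.

Write $\mathcal F\cong\bigoplus\OO(c_u)$ with $c_1\geq\dots\geq c_\rho$. Let $l$ be the first index with $c_l-c_{l+1}>e$, or $l=\rho$ if there is none. Let $\mathcal F'$ be the sum of the first $l$ summands. The map $\mathcal F'\to(\mathcal F/\mathcal F')\otimes\Omega^1(E)$ induced by $\nabla$ is linear over $\OO_{\PP^1}$, so it vanishes for reasons of degree. The saturation $\mathcal V$ of $\mathcal F'$ in $\OO_{\PP^1}^\rho$ is therefore stable under $\nabla$ away from the poles of $\nabla$. Its fibre $V'_i$ at $a_i$ is invariant under monodromy, and $P\mapsto P\mathbf Y_i$ identifies the completion of $\mathcal V$ at $a_i$ with $V'_i[[z-a_i]]$. By Lemma~\ref{tensor}, the colength of $\mathcal F\cap\mathcal V$ in $\mathcal V$ at $a_i$ is at least $N\beta^kl$. Since $\mathcal F'\subseteq\mathcal F\cap\mathcal V$ and $\deg\mathcal V\leq0$, we get
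$$lc_l\leq\deg\mathcal F'\leq-\nu N\beta^kl=-\mu Nl .$$
Thus $c_1\leq-\mu N+\rho e$, and $\mathcal F(D)$ has no non-zero section if $D<\mu N-\rho e$.
\end{proof}

Put $D=\lceil\mu N\rceil-\rho e-1$. Let $\Lambda$ be the matrix of the equations \eqref{cond} on vectors of polynomials of degree at most $D$, in the monomial basis. It has $Q$ rows, and its number of columns $\rho(D+1)$ lies between $Q-\rho^2e$ and $Q$. By Lemma~\ref{zero} the columns are linearly independent.

\begin{lem}\label{upper}
For large $N$, the rows of $\Lambda$ can be multiplied by non-zero elements of $\OO$ so that the entries lie in $\OO$ and every non-zero maximal minor $\lambda$ satisfies
$$\log|\mathrm{Norm}_{K/\Q}\lambda|\leq C\,Q\,\mu N\log H .$$
\end{lem}
\begin{proof}
The entries of $\psi$ are fixed polynomials with rational coefficients, and $\lcm(1,\dots,N)\leq C^N$. By Lemma~\ref{size} there is a non-zero $q_{ij}\in\OO$ such that the first $N$ Taylor coefficients of $q_{ij}\psi(Y(t_{ij};z-a_i))$ are integral, with all conjugates at most $H^{CN}$ in absolute value. Multiply the rows belonging to $a_i$ by $\prod_jq_{ij}$. For $u\leq D$ the Taylor coefficients of $z^u$ at $a_i$ are integral, with conjugates at most $(1+2H)^D$. Since $D\leq\mu N$ and $k\leq\mu$, the conjugates of the new entries are at most
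$$N^kH^{CkN}(1+2H)^D\leq H^{C\mu N}.$$
Expanding the minor gives the claim, because $\log Q!\leq QN$ for large $N$.
\end{proof}

The next lemma is the heart of the proof. Modulo $\p$ the system has a subsystem of very small relative rank which has no counterpart in characteristic zero. If $\theta(\p)$ is not small, a fixed proportion of the equations involve only this subsystem.

\begin{lem}\label{rank}
Let $N$ be large and let $\p$ be a prime of degree one with $p>N$ and $\theta(\p)\geq\varepsilon/2$. Then $\Lambda$ is $\p$-integral and its rank modulo $\p$ is at most
$$(1-\varepsilon/8)\,Q+\rho\tau(\mu N+Ckp).$$
\end{lem}
\begin{proof}
As $N$ is large, Lemma~\ref{solution} applies to $\p$, and $\p$ divides neither $N_0$, nor the denominators of $\psi$, nor any $\Delta(t_{ij})$. So the matrices $\psi(Y(t_{ij};z-a_i))$ are $\p$-integral modulo $(z-a_i)^N$. From now on we work over $\F_p$.

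Put $\sigma_j(z)=\sigma_\p(z+h_j,t')$. This vector does not vanish at any $a_i$. A solution of a system which is regular at $a_i$ is determined modulo $(z-a_i)^p$ by its value at $a_i$. Therefore
\begin{equation}\label{transport}
\psi\bigl(Y(t_{ij};z-a_i)\bigr)\,\sigma_j(a_i)\equiv\sigma_j(z)\pmod{(z-a_i)^N}.
\end{equation}

Let $\mathcal S_j$ be the line subbundle of $\OO_{\PP^1}^r$ spanned generically by $\sigma_j$. Then $-Cp\leq\deg\mathcal S_j\leq0$. For a subset $I$ of $\{1,\dots,k\}$, form the tensor product whose $j$-th factor is $\mathcal S_j$ for $j\in I$ and $\OO_{\PP^1}^r$ otherwise. Let $\mathcal S\subset\OO_{\PP^1}^\rho$ be the sum of these products over all $I$ with $\#I\geq2k/r$.

Locally, complete a generator of each $\mathcal S_j$ to a basis. Then $\mathcal S$ is spanned by the basis tensors in which at least $2k/r$ factors are the chosen generators. So $\mathcal S$ is a subbundle. Its rank divided by $\rho$ is the probability of at least $2k/r$ successes in $k$ independent trials of probability $1/r$. By Hoeffding's inequality the rank is at most $\rho\tau$. Moreover $\mathcal S$ has a filtration whose graded pieces are tensor products of $k$ bundles of the form $\mathcal S_j$ or $\OO_{\PP^1}^r/\mathcal S_j$. Each piece has slope at least $-Ckp$, so $\deg\mathcal S\geq-C\rho\tau kp$. The dual $\mathcal S^\vee$ is a quotient of a trivial bundle, hence a sum of line bundles of non-negative degrees. It follows that
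\begin{equation}\label{sections}
\dim H^0\bigl(\PP^1,\mathcal S^\vee(D)\bigr)\leq\rho\tau(D+1+Ckp)\leq\rho\tau(\mu N+Ckp).
\end{equation}

Call an index $i$ \emph{rich} if $\p$ is anomalous for $A_{t_{ij}}$ for at least $\varepsilon k/4$ values of $j$. Since $\theta(\p)\geq\varepsilon/2$, at least $\varepsilon\nu/4$ indices are rich. Let $i$ be rich. For each of these values of $j$, the vector $\sigma_j(a_i)$ is a non-zero element of $L$, and we complete it to a basis of $L$. For the other $j$ take any basis of $L$. In a random tensor of the resulting basis of $L^{\otimes k}$, the expected number of factors of the form $\sigma_j(a_i)$ is at least
$$\frac{\varepsilon k}{4b}=\frac{\varepsilon k}{4\beta r}>\frac{4k}{r}.$$
By Hoeffding's inequality this number is less than $2k/r$ with probability at most $\exp(-8k/r^2)\leq1/2$. So the intersection $L_i$ of $L^{\otimes k}$ with the fibre of $\mathcal S$ at $a_i$ has dimension at least $b^k/2$.

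If $w\in L_i$, then by \eqref{transport} the vector $\mathbf Y_iw$ is a section of $\mathcal S$ modulo $(z-a_i)^N$. The first $N$ Taylor coefficients of $P\mathbf Y_iw$ therefore depend only on the image of $P$ in $H^0(\PP^1,\mathcal S^\vee(D))$. We have found a subspace of $\F_p^Q$ of dimension at least
$$\frac{\varepsilon\nu}{4}\cdot\frac{b^k}{2}\cdot N=\frac{\varepsilon Q}{8}$$
such that the corresponding combinations of the rows of $\Lambda$ span a space whose dimension is bounded by \eqref{sections}. A complement of this subspace contributes at most $(1-\varepsilon/8)Q$ to the rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grid}]
Suppose that the conclusion fails. By the prime ideal theorem there are arbitrarily large $x$ for which at least $(\varepsilon/2)x/\log x$ primes of norm at most $x$ satisfy $\theta(\p)\geq\varepsilon/2$. Take such an $x$, large in terms of $H$ and all the data, and put
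$$N=\left\lceil\frac{x}{\mu(\log H)^{3/2}}\right\rceil .$$
Since $H$ is large, $N\leq\varepsilon x/8$. Discard the primes of degree greater than one and those of norm at most $N$. At least $(\varepsilon/4)x/\log x$ primes remain, and each of them has $\log p\geq\frac12\log x$.

For a remaining prime we have $p\leq\mu N(\log H)^{3/2}$. Hence, for large $H$,
$$\rho\tau(\mu N+Ckp)\leq CQk(\log H)^{-1/2}\leq\varepsilon Q/32 .$$
Let $\lambda$ be a non-zero maximal minor as in Lemma~\ref{upper}. It is the determinant of a matrix of size at least $Q-\rho^2e$. By Lemma~\ref{rank} the corank of this matrix modulo $\p$ is at least $3\varepsilon Q/32-\rho^2e\geq\varepsilon Q/16$. So $v_\p(\lambda)\geq\varepsilon Q/16$. Summing over the remaining primes and using Lemma~\ref{upper}, we find
$$\frac{\varepsilon^2}{128}\,Qx\leq\log|\mathrm{Norm}_{K/\Q}\lambda|\leq CQx(\log H)^{-1/2}.$$
This is impossible for large $H$.
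\end{proof}

\section{Proof of the Main Theorem and further consequences}\label{final}

We first find the grids of Theorem~\ref{grid} inside any set which is not sparse. We then bring in the conditions at fixed primes. Throughout, $\A\to U$ has big monodromy.

\begin{prop}\label{sparse}
Let $0<\varepsilon<1$. The set $E$ of those $t\in U(K)\cap\OO^n$ for which the anomalous primes of $A_t$ have lower Dirichlet density greater than $\varepsilon$ is sparse.
\end{prop}
\begin{proof}
We make the reductions of section~\ref{prelim}. Write $\OO_H=\{a\in\OO:\|a\|\leq H\}$. The points $t=(t_1,t')$ with $\|t\|\leq H$ and $t'$ not good number $O(H^{(n-1)d})$. So fix a good $t'$ with $\|t'\|\leq H$, and put
$$E'=\{a\in\OO_H:(a,t')\in E\},\qquad\alpha=\#E'/\#\OO_{2H}.$$
It suffices to prove that $\alpha\leq H^{-1/(2k)}$ for large $H$, uniformly in $t'$.

We use the counting argument of K\H{o}v\'ari, S\'os and Tur\'an. For $h\in\OO_H^k$ let $f(h)$ be the number of $a\in\OO_{2H}$ such that $a+h_j\in E'$ for all $j$. For each element $h_1$ of $\OO_H$, exactly $\#E'$ elements $a\in\OO_{2H}$ satisfy $a+h_1\in E'$. By convexity, the mean of $f$ is at least $\alpha^k\#\OO_{2H}$.

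Call $h$ \emph{admissible} if no two of the polynomials $\Delta(z+h_j,t')$ have a common zero. This excludes at most $C$ values for each difference $h_j-h_{j'}$. The other $h$ thus have proportion at most $Ck^2/\#\OO_H$, and they contribute at most $Ck^2$ to the mean of $f$.

Suppose that $h$ is admissible and $f(h)\geq\nu$. Then we have data as in Theorem~\ref{grid} with all $t_{ij}$ in $E$. The lower Dirichlet mean of $\theta$ is greater than $\varepsilon$. By partial summation so is its upper natural mean, which contradicts that theorem. Hence $f(h)<\nu$ for admissible $h$, and
$$\alpha^k\,\#\OO_{2H}\leq\nu+Ck^2\leq(\log H)^C .$$
For large $H$ this gives $\alpha^k\leq H^{-1/2}$.
\end{proof}

\begin{cor}\label{degree}
Let $\varepsilon>0$ and $s\geq1$. For every $t\in U(K)\cap\OO^n$ outside a sparse set, the following holds for all extensions $K'/K$ of degree at most $s$. The primes of $K'$ modulo which every point of $A_t(K')$ has order prime to the residue characteristic have upper Dirichlet density at least $1-\varepsilon$.
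\end{cor}
\begin{proof}
With finitely many exceptions, an anomalous prime of $K'$ of degree one lies over an anomalous prime of $K$ of the same norm. At most $s$ primes of $K'$ lie over each prime of $K$. Apply Proposition~\ref{sparse} with $\varepsilon/s$.
\end{proof}

As in \cite{Pe}, a non-zero point is \emph{independent} if it generates a Zariski dense subgroup. We use \cite[Proposition 4.2]{Pe} in the following form. Let $G$ be the product of an abelian variety and a torus over $K$, and let $(P_1,\dots,P_s)\in G^s(K)$ be independent. Given a finite set $S$ of rational primes and integers $m_i>0$, there is a positive density of primes $\p$ such that for all $i$ and all $\ell\in S$ the order of $(P_i\bmod\p)$ has $\ell$-adic valuation $v_\ell(m_i)$.

\begin{prop}\label{prescribe}
Let $T$ be a torus over $K$ and let $R_1,\dots,R_s$ be sections of $G=\A\times T$ over $U$. Suppose that $(R_1(t_0),\dots,R_s(t_0))$ is independent in $G_{t_0}^s$ for some $t_0\in U(K)$. Fix a finite set $S$ of rational primes and integers $m_i>0$. There is $\eta>0$ such that for every $t\in U(K)\cap\OO^n$ outside a sparse set the following holds on a set of primes $\p$ of upper Dirichlet density at least $\eta$: for every $i$ the order of $(R_i(t)\bmod\p)$ is prime to $p$ and has $\ell$-adic valuation $v_\ell(m_i)$ for all $\ell\in S$.
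\end{prop}
\begin{proof}
By the result just quoted there is a prime $\p_0$ at which the points $R_i(t_0)$ have the required valuations at $S$. We choose it of good reduction for $G_{t_0}$ and these points, and not above $S$. For $\ell\in S$ put $e_\ell=v_\ell(\#G_{t_0}(k_{\p_0}))$, and let $q=\prod_{\ell\in S}\ell^{e_\ell+1}$. Let $\Gamma$ be the Galois group of the smallest Galois \'etale cover of $U$ which splits $G[q]$ and the torsors $[q]^{-1}R_i$. The Frobenius at $\p_0$ in the fibre at $t_0$ gives an element $\gamma\in\Gamma$, up to conjugacy.

Let $t\in U(K)$. Let $\p$ be a prime of good reduction for $G_t$ and the $R_i(t)$, not above $S$, whose Frobenius in the fibre at $t$ is conjugate to $\gamma$. For $\ell\in S$, the valuation $v_\ell(\#G_t(k_\p))$ is that of $\det(\mathrm{Frob}-1)$ on the Tate module. Modulo $\ell^{e_\ell+1}$ this determinant depends only on $\gamma$, so the valuation is $e_\ell$. By the Kummer sequence and Lang's theorem, the $\ell$-part of $G_t(k_\p)$ is then isomorphic to
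$$G_t[\ell^{e_\ell+1}]\,/\,(\mathrm{Frob}-1)G_t[\ell^{e_\ell+1}].$$
A point $\ell^{e_\ell+1}P$ corresponds to the class of $\mathrm{Frob}(P)-P$. So the $\ell$-adic valuation of the order of $(R_i(t)\bmod\p)$ depends only on $\gamma$, and it equals $v_\ell(m_i)$.

By Hilbert's irreducibility theorem, for $t$ outside a thin set the fibre of the cover at $t$ has Galois group $\Gamma$. For such $t$ the above primes have density at least $1/\#\Gamma$, by Chebotarev's theorem. Put $\eta=1/(2\#\Gamma)$. By Proposition~\ref{sparse}, outside a further sparse set the anomalous primes of $A_t$ have lower density at most $\eta$. Removing them leaves a set of upper density at least $\eta$. On this set $\#G_t(k_\p)$ is prime to $p$, because $\#T(k_\p)$ always is.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The first assertion is Proposition~\ref{sparse}. For the second, by Proposition~\ref{prescribe} it suffices to find $t_0\in U(K)$ such that $R(t_0)$ is independent. Fix a prime $\ell$. For $t_0$ outside a thin set, the $\ell$-adic Galois image of $A_{t_0}$ equals that of the generic fibre \cite[\S10.6]{Se2}. It contains the geometric monodromy group, so it acts irreducibly and $A_{t_0}$ is simple. By N\'eron's specialization theorem \cite[\S11.1]{Se2}, the point $R(t_0)$ has infinite order outside another thin set. A point of infinite order on a simple abelian variety generates a Zariski dense subgroup.
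\end{proof}

\begin{cor}\label{hyper}
Let $g\geq1$. The first assertion of the Main Theorem holds for the Jacobians of the curves
$$y^2=x^{2g+1}+t_1x^{2g}+\dots+t_{2g}x+t_{2g+1}.$$
Both assertions hold for the Jacobians of the curves
$$y^2=x^{2g+1}+t_1x^{2g}+\dots+t_{2g}x+t_{2g+1}^2,$$
with $R$ the class of $(0,t_{2g+1})-\infty$.
\end{cor}
\begin{proof}
The first family has big monodromy by A'Campo \cite{AC}. The second is its pull-back by a dominant map of degree two, so its monodromy group has finite index in that of the first and is also Zariski dense. After a translation of $x$, any affine point on any curve of the first family becomes the marked point on a curve of the second. If $R$ had finite order, the image of a whole curve in its Jacobian would therefore be finite. This is impossible.
\end{proof}

\end{document}
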